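\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}

\title{A monotonicity formula for free boundary varifolds with respect to an arbitrary support surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Volkmann's monotonicity formula from the unit sphere to arbitrary support surfaces, and from surfaces to varifolds of any dimension and codimension. The formula holds at every centre and for all radii. For surfaces it gives the sharp Li--Yau inequality for every support surface, with the ball curvature as boundary term.

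In the last section we consider domains of $\R^n$, convex or not, that satisfy an interior ball condition with radius one. We show that the area of a compact $k$-dimensional free boundary minimal submanifold of such a domain is at least its maximal multiplicity times the area of the unit $k$-disk.
\end{abstract}

\section{Introduction}
The purpose of this paper is to prove a sharp monotonicity formula for free boundary surfaces without any symmetry of the support surface. For closed surfaces such a formula is due to Simon \cite{Sim}, and it implies the inequality of Li and Yau \cite{LY}. Volkmann \cite[Theorems 3.1 and 4.1]{Vol} treated compact surfaces $\Sigma$ that meet the unit sphere orthogonally. He combined Simon's quantity at a point $x_0$ with the one at the mirror point $x_0/|x_0|^2$ and deduced that
\begin{equation}\label{ball}
2\pi\theta_{max}\le\frac14\int_\Sigma|\vec H|^2\,d\mathcal H^2+\int_{\partial\Sigma}x\cdot\eta\,d\mathcal H^1 .
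\end{equation}
Here $\theta_{max}$ is the maximal multiplicity and $\eta$ is the outward conormal. Special cases had appeared in \cite{RV,FS}.

Wang, Xia and Zhang \cite{WXZ} have since extended Volkmann's formula to capillary surfaces in a half-space or a ball. For $k$-dimensional free boundary minimal submanifolds of the unit ball, Brendle \cite{Br12} proved that the area is at least $\omega_k$, the area of the unit $k$-disk. Zhu \cite[Remark 4.5]{Zhu} obtained the corresponding bound for the density at interior points. These arguments depend on the symmetry of the support surface.

For a general support surface there are local monotonicity formulas with error terms \cite{GJ,GLZ,DM}. There is also Simon's identity with boundary, used for example in \cite{NP,Sch}, whose boundary term depends on the centre $x_0$. Volkmann \cite[Section 5]{Vol} observed that this term is bounded by the ball curvature when $x_0$ lies on the boundary. That bound fails at interior points, so it does not control self-intersections there.

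We remove this restriction. Let $K$ be any closed set containing $\partial\Sigma$, for instance a support surface or $\partial\Sigma$ itself. As in \cite{And,Vol}, the ball curvature at $z\in\partial\Sigma$ is
\begin{equation}\label{kappa}
\overline\kappa_K(z):=\sup_{y\in K\setminus\{z\}}\frac{2(z-y)\cdot\eta(z)}{|z-y|^2}.
\end{equation}
In place of the distance to a mirror point we use the convex function
\begin{equation}\label{rhat}
\hat r(x):=\max\big\{|ax-v| : a\in\R,\ v\in\R^n,\ |ay-v|\le|y-x_0|\text{ for all }y\in K\big\}.
\end{equation}
This leads to a monotonicity formula in every dimension. For surfaces its limiting case is
\begin{equation}\label{introLY}
2\pi\theta_{max}\le\frac14\int_\Sigma|\vec H|^2\,d\mathcal H^2+\int_{\partial\Sigma}\overline\kappa_K\,d\mathcal H^1 .
\end{equation}
For free boundary surfaces with respect to the unit sphere $K$ we have $\overline\kappa_K=x\cdot\eta$, and \eqref{introLY} becomes \eqref{ball}.

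Our second consequence concerns domains that are touched from the inside by a unit ball at each boundary point. Every compact $k$-dimensional free boundary minimal submanifold of such a domain satisfies
\begin{equation}\label{intromin}
k\,\mathcal H^k(\Sigma)\ge\mathcal H^{k-1}(\partial\Sigma)\ge k\,\omega_k\,\theta_{max}.
\end{equation}
For the ball these are the bounds of Brendle and Zhu. The weaker bound $\mathcal H^k(\Sigma)\ge\omega_k$ also follows from the first inequality in \eqref{intromin} whenever the sharp isoperimetric inequality is available, for example in codimension at most two \cite{Br21}. That argument does not detect the multiplicity.

Section \ref{setting} fixes the assumptions. Section \ref{monotonicity} contains the monotonicity formula (Theorem \ref{thm:mono}) and the resulting density estimate (Theorem \ref{thm:density}). In Section \ref{applications} we prove \eqref{introLY} and discuss equality. Section \ref{minimal} is devoted to \eqref{intromin}.

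\section{The setting}\label{setting}
Let $2\le k\le n$, and let $\mu\neq0$ be an integer rectifiable $k$-varifold in $\R^n$ with compact support. We assume that
\begin{equation}\label{firstvar}
\int\operatorname{div}_\mu X\,d\mu=-\int\vec H\cdot X\,d\mu+\int X\cdot\eta\,d\sigma\qquad\text{for all }X\in C^1_c(\R^n,\R^n),
\end{equation}
where $\sigma$ is a Radon measure, $\eta$ is a Borel unit vector field, and $\vec H\in L^2(\mu;\R^n)$ is perpendicular to $T_x\mu$ at $\mu$-a.e. $x$. Perpendicularity is automatic if $\sigma$ is singular with respect to $\mu$ \cite[Section 5.8]{Bra}. We write $v^\top$ and $v^\perp$ for the components of $v$ tangent and normal to $T_x\mu$.

We fix a closed set $K\supset\spt\sigma$ with at least two points, and a Borel function $\kappa\in L^1(\sigma)$ such that for $\sigma$-a.e. $z$
\begin{equation}\label{twopoint}
2(z-y)\cdot\eta(z)\le\kappa(z)|z-y|^2\qquad\text{for all }y\in K.
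\end{equation}
Equivalently, $\kappa\ge\overline\kappa_K$. If $K$ is a $C^2$-hypersurface and $\eta$ is normal to it, then $\overline\kappa_K$ is bounded on $\spt\sigma$ and we may take $\kappa=\overline\kappa_K$. No regularity of $K$ is needed in general.

Where the density $\theta(x_0)=\lim_{\rho\downarrow0}\mu(B_\rho(x_0))/(\omega_k\rho^k)$ exists, we put
\[
\widetilde\theta(x_0):=\begin{cases}\theta(x_0),&x_0\notin K,\\ 2\theta(x_0),&x_0\in K.\end{cases}
\]

\begin{rmk}\label{immersions}
Let $F:M\to\R^n$ be a smooth immersion of a compact $k$-manifold with $F(\partial M)\subset K$. Define $\overline\kappa_K$ on $\partial M$ by \eqref{kappa}. It is bounded below; suppose that it is integrable. Then the image varifold $\mu$ fits into our setting, even if sheets overlap.

Indeed, let $\sigma_0$ be the image of the boundary measure. Let $\eta_0$ and $\kappa_0$ be the averages of the conormal and of $\overline\kappa_K$ over the fibres of $F|_{\partial M}$. The pair $(\eta_0,\kappa_0)$ satisfies \eqref{twopoint}, so $\kappa_0\ge0$ where $\eta_0=0$. Put $\sigma=|\eta_0|\sigma_0$ and $(\eta,\kappa)=(\eta_0,\kappa_0)/|\eta_0|$, and average $\vec H$ over the fibres of $F$. Then \eqref{firstvar} and \eqref{twopoint} hold, and
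\[
\int|\vec H|^2d\mu\le\int_M|\vec H|^2,\qquad\int\kappa\,d\sigma\le\int_{\partial M}\overline\kappa_K,\qquad\#F^{-1}(x_0)\le\widetilde\theta(x_0).
\]
\end{rmk}

Let $\mathcal E$ be the space of polynomials $Q(x)=\alpha|x|^2+\beta\cdot x+c$, with the Euclidean norm $\|\cdot\|$ of the coefficients. Let $\mathcal Q\subset\mathcal E$ be compact and non-empty. A \emph{selection} for $\mathcal Q$ is a Borel map $x\mapsto Q_x\in\mathcal Q$ with $Q_x(x)=\max_{Q\in\mathcal Q}Q(x)$ for all $x\in\R^n$. The lexicographically first maximizer is a selection, and on a Borel set it may be replaced by any other Borel choice of maximizers. A selection determines a vector field $Y$ and a function $A$ by
\begin{equation}\label{YA}
Y(x)=\tfrac12(DQ_x)(x),\qquad A(x)I=\tfrac12D^2Q_x .
\end{equation}

For a continuous function $w\ge0$ we set
\[
\mathcal P(w):=\big\{Q(x)=|ax-v|^2 : a\in\R,\ v\in\R^n,\ Q\le w\text{ on }K\big\}.
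\]
This family is compact, because the constraints at two points of $K$ bound $a$ and $v$. Every selection for $\mathcal P(w)$ satisfies
\begin{equation}\label{null}
|Y(x)|^2=A(x)\,Q_x(x).
\end{equation}

\section{The monotonicity formula}\label{monotonicity}
Fix $x_0\in\R^n$ and write $r(x)=|x-x_0|$. The function \eqref{rhat} is given by $\hat r^2=\max_{Q\in\mathcal P(r^2)}Q$. Since $\mathcal P(r^2)$ contains $r^2$ and the constant $\dist(x_0,K)^2$, we have
\begin{equation}\label{rhatprop}
\hat r\ge\max\{r,\dist(x_0,K)\}\ \text{ on }\R^n,\qquad\hat r=r\ \text{ on }K.
\end{equation}
The boundary behaviour of $\hat r$ is controlled by reflecting $x_0$ in each tangent sphere separately.

\begin{lemma}\label{reflection}
There is a selection for $\mathcal P(r^2)$ such that
\begin{equation}\label{bdry}
\big(z-x_0+Y(z)\big)\cdot\eta(z)\le\kappa(z)\,r(z)^2\qquad\text{for $\sigma$-a.e. }z.
\end{equation}
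If $x_0\in K$, one can take $Q_x=r^2$ for all $x$.
\end{lemma}

\begin{proof}
If $x_0\in K$, then $\mathcal P(r^2)=\{a^2r^2:|a|\le1\}$, and \eqref{bdry} for $Q_x=r^2$ is \eqref{twopoint} with $y=x_0$.

In general, let $z\in K$ satisfy \eqref{twopoint}, and abbreviate $\kappa=\kappa(z)$ and $\eta=\eta(z)$. The polynomial
\[
q(x):=\kappa|x-z|^2+2(x-z)\cdot\eta
\]
is non-negative on $K$ and vanishes at $z$. Put $\lambda:=\min\{q(x_0),0\}$ and $Q_z:=r^2+\lambda q$. Then $Q_z\le r^2$ on $K$, with equality at $z$.

We claim that $Q_z$ has the form $|ax-v|^2$. This is clear if $\lambda=0$. Otherwise $\lambda=\kappa|\zeta|^2+2\zeta\cdot\eta$ with $\zeta=x_0-z$, and
\[
Q_z(x)=(1+\lambda\kappa)|x-z|^2-2(x-z)\cdot(\zeta-\lambda\eta)+|\zeta|^2 .
\]
The claim now follows from the identities
\[
1+\lambda\kappa=|\kappa\zeta+\eta|^2,\qquad|\zeta-\lambda\eta|^2=(1+\lambda\kappa)|\zeta|^2 .
\]
Thus $Q_z$ belongs to $\mathcal P(r^2)$, is a maximizer at $z$, and is a Borel function of $z$. With this choice $Y(z)=z-x_0+\lambda\eta$, so
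\[
(z-x_0+Y(z))\cdot\eta=-2\zeta\cdot\eta+\lambda\le-2\zeta\cdot\eta+q(x_0)=\kappa|\zeta|^2.\qedhere
\]
\end{proof}

We fix this selection, and write $B_\rho=\{r<\rho\}$ and $\hat B_\rho=\{\hat r<\rho\}$. We shall assume that
\begin{equation}\label{integrable}
\int r^{2-k}|\vec H|^2\,d\mu+\int r^{2-k}|\kappa|\,d\sigma<\infty .
\end{equation}
For $k=2$ this is no restriction.

\begin{theorem}[monotonicity formula]\label{thm:mono}
Let $x_0\in\R^n$ satisfy \eqref{integrable}. Define $G_{x_0}:=g+\hat g+b$, where
\begin{align*}
g(\rho)&:=\frac1{\omega_k\rho^k}\int_{B_\rho}\Big(1+\frac1k\vec H\cdot(x-x_0)\Big)d\mu+\frac1{4k^2\omega_k}\int_{B_\rho}r^{2-k}|\vec H|^2\,d\mu,\\
\hat g(\rho)&:=\frac1{\omega_k\rho^k}\int_{\hat B_\rho}\Big(A+\frac1k\vec H\cdot Y\Big)d\mu+\frac1{4k^2\omega_k}\int_{\hat B_\rho}\hat r^{2-k}|\vec H|^2\,d\mu,\\
b(\rho)&:=\frac1{k\omega_k}\int_{B_\rho}\big(r^{2-k}-r^2\rho^{-k}\big)\kappa\,d\sigma .
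\end{align*}
Then for all $0<\tau<\rho<\infty$
\begin{equation}\label{mono}
G_{x_0}(\rho)-G_{x_0}(\tau)\ge\frac1{\omega_k}\int_{B_\rho\setminus B_\tau}E\,d\mu+\frac1{\omega_k}\int_{\hat B_\rho\setminus\hat B_\tau}\hat E\,d\mu,
\end{equation}
where
\[
E:=r^{2-k}\Big|\frac{\vec H}{2k}+\frac{(x-x_0)^\perp}{r^2}\Big|^2,\qquad
\hat E:=\hat r^{2-k}\Big|\frac{\vec H}{2k}+\frac{Y^\perp}{\hat r^2}\Big|^2 .
\]
Hence $G_{x_0}$ is non-decreasing on $(0,\infty)$.
\end{theorem}

The function $\hat r$ may fail to be differentiable on a set of positive $\mu$- or $\sigma$-measure, and mollification alone need not recover the selection of Lemma \ref{reflection}. We deal with this before proving the theorem.

\begin{lemma}\label{maximum}
Let $\mathcal Q\subset\mathcal E$ be compact and non-empty, let $u=\max_{Q\in\mathcal Q}Q$, and let $Y$ and $A$ come from any selection. Then for every non-negative $\psi\in C^1(\R)$
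\begin{equation}\label{weak}
\int\Big(\psi(u)\big(kA+\vec H\cdot Y\big)+2\psi'(u)|Y^\top|^2\Big)d\mu\le\int\psi(u)\,Y\cdot\eta\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
We work in a large ball containing the support of the finite measure $m=(1+|\vec H|)\mu+\sigma$. Let $R:\R^n\to\mathcal E$ be smooth and put $e(x)=\|Q_x-R(x)\|$. Constants $C$ are independent of $R$, while constants $C_R$ may depend on it. For $\varepsilon>0$ define
\[
f_Q(x):=Q(x)-\varepsilon\|Q-R(x)\|^2,\qquad u_\varepsilon:=\max_{Q\in\mathcal Q}f_Q .
\]
Then $\|f_Q-Q\|_{C^2}\le C_R\varepsilon$, and we take $\varepsilon$ so small that $C_R\varepsilon\le1$.

Suppose that $f_Q(x)=u_\varepsilon(x)$. Since $f_Q(x)\ge f_{Q_x}(x)$ and $Q(x)\le Q_x(x)$, we have $\|Q-R(x)\|\le e(x)$, and so $\|Q-Q_x\|\le2e(x)$. By compactness of $\mathcal Q$ it follows that, for every $x$,
\begin{equation}\label{near}
\limsup_{x'\to x}\ \max\big\{\|Q-Q_x\| : Q\in\mathcal Q,\ f_Q(x')=u_\varepsilon(x')\big\}\le2e(x).
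\end{equation}

The function $u_\varepsilon$ is semiconvex. It is therefore twice differentiable at Lebesgue-a.e. point $x'$, and its distributional Hessian dominates its pointwise Hessian. At such a point every maximizer $Q$ satisfies $Du_\varepsilon(x')=Df_Q(x')$ and $D^2u_\varepsilon(x')\ge D^2f_Q(x')$. Let $u_{\varepsilon,\delta}$ be the mollification of $u_\varepsilon$ at scale $\delta$. Then $|Du_{\varepsilon,\delta}|\le C$ and $D^2u_{\varepsilon,\delta}\ge-CI$. By \eqref{near}, at \emph{every} point $x$,
\begin{align*}
\limsup_{\delta\downarrow0}\big|\tfrac12Du_{\varepsilon,\delta}(x)-Y(x)\big|&\le Ce(x)+C_R\varepsilon,\\
\liminf_{\delta\downarrow0}\lambda_{\min}\big(\tfrac12D^2u_{\varepsilon,\delta}(x)\big)&\ge A(x)-Ce(x)-C_R\varepsilon,
\end{align*}
where $\lambda_{\min}$ denotes the least eigenvalue.

We test \eqref{firstvar} with $X=\frac12\psi(u_{\varepsilon,\delta})Du_{\varepsilon,\delta}$, for which
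\[
\operatorname{div}_\mu X=\tfrac12\psi(u_{\varepsilon,\delta})\operatorname{tr}_{T_x\mu}D^2u_{\varepsilon,\delta}+\tfrac12\psi'(u_{\varepsilon,\delta})\,|(Du_{\varepsilon,\delta})^\top|^2 .
\]
Let $\delta\downarrow0$, using Fatou's lemma and $\psi\ge0$, and then let $\varepsilon\downarrow0$. This gives \eqref{weak} with the additional term $C\int e\,dm$ on the right. Smooth maps are dense in $L^1(m;\mathcal E)$, so this term can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
We use the cut-off of \cite{Sim,Vol}, namely
\[
\psi(t)=\big(\max\{t,\tau^2\}^{-k/2}-\rho^{-k}\big)^+ .
\]
Inequality \eqref{weak} holds for this $\psi$, with $\psi'$ the right derivative. To see this, apply it to $\psi_j(t)=j\int_t^{t+1/j}\psi$ and use dominated convergence.

Take $\mathcal Q=\mathcal P(r^2)$, so that $u=\hat r^2$. The integrand on the left of \eqref{weak} vanishes outside $\hat B_\rho$, and equals $(\tau^{-k}-\rho^{-k})(kA+\vec H\cdot Y)$ on $\hat B_\tau$. By \eqref{null} and the perpendicularity of $\vec H$, on $\hat B_\rho\setminus\hat B_\tau$ it equals
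\[
k\frac{|Y^\perp|^2}{\hat r^{k+2}}+\frac{\vec H\cdot Y}{\hat r^k}-\frac{kA+\vec H\cdot Y}{\rho^k}
=k\hat E-\frac{\hat r^{2-k}|\vec H|^2}{4k}-\frac{kA+\vec H\cdot Y}{\rho^k}.
\]
Since $\hat r=r$ on $K$, we obtain
\[
k\int_{\hat B_\rho\setminus\hat B_\tau}\hat E\,d\mu-k\omega_k\big(\hat g(\rho)-\hat g(\tau)\big)\le\int\psi(r^2)\,Y\cdot\eta\,d\sigma .
\]
For $\mathcal Q=\{r^2\}$ equality holds in \eqref{weak}, and the same computation gives Simon's identity
\begin{equation}\label{simon}
k\int_{B_\rho\setminus B_\tau}E\,d\mu-k\omega_k\big(g(\rho)-g(\tau)\big)=\int\psi(r^2)\,(x-x_0)\cdot\eta\,d\sigma .
\end{equation}
By \eqref{bdry}, the sum of the two right-hand sides is at most
\[
\int\psi(r^2)\,r^2\kappa\,d\sigma=k\omega_k\big(b(\rho)-b(\tau)\big).
\]
This proves \eqref{mono}.
\end{proof}

\begin{rmk}
The proof works for any compact subfamily of $\mathcal P(r^2)$ whose maximum equals $r^2$ on $K$ and which has a selection satisfying \eqref{bdry}. Let $k=2$, $K=\partial B_1(0)$, $\eta=\pm x$, $\kappa=x\cdot\eta$ and $x_0\ne0$. Then the single polynomial $Q=|x_0|^2\,\big|x-x_0/|x_0|^2\big|^2$ forms such a family, and every step is an equality. The result is Volkmann's identity \cite[Theorem 3.1]{Vol}. To put it in his form, rewrite $b(\rho)$ by testing \eqref{firstvar} with $(1-Q/\rho^2)^+x$. For general $K$ we only assert an inequality.
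\end{rmk}

\begin{theorem}\label{thm:density}
If $x_0$ satisfies \eqref{integrable}, then the density at $x_0$ exists, $\lim_{\rho\downarrow0}G_{x_0}(\rho)=\widetilde\theta(x_0)$, and
\begin{equation}\label{density}
k\omega_k\,\widetilde\theta(x_0)+k\int(E+\hat E)\,d\mu\le\frac1{2k}\int\frac{|\vec H|^2}{|x-x_0|^{k-2}}\,d\mu+\int\frac{\kappa}{|x-x_0|^{k-2}}\,d\sigma .
\end{equation}
For $k=2$ the function $\widetilde\theta$ is upper semicontinuous on $\R^n$.
\end{theorem}

\begin{proof}
Put $\Theta(\rho)=\rho^{-k}\mu(B_\rho)$ and $\varepsilon(\rho)=\int_{B_\rho}r^{2-k}|\vec H|^2d\mu$. Then $\varepsilon(\rho)\to0$ as $\rho\downarrow0$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\omega_kg-\Theta|\le(\Theta\varepsilon)^{1/2}+\varepsilon .
\end{equation}
If $x_0\notin K$, then $G_{x_0}(\rho)=g(\rho)$ for $\rho<\dist(x_0,K)$, by \eqref{rhatprop}. If $x_0\in K$, then $G_{x_0}=2g+b$, and $b$ is bounded. In both cases monotonicity and \eqref{CS} show that $\Theta$ stays bounded as $\rho\downarrow0$.

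Now test \eqref{firstvar} with $\varphi((x-x_0)/\rho)\,\eta(x_0)$, where $\varphi$ is a cut-off function with $\varphi(0)=1$. Letting $\rho\downarrow0$ shows that $\sigma(\{x_0\})=0$, and so $b(\rho)\to0$. The monotone function $G_{x_0}$ has a limit at $0$. By \eqref{CS}, the density therefore exists and this limit is $\widetilde\theta(x_0)$.

As $\rho\to\infty$, the terms of $G_{x_0}$ with the factor $\rho^{-k}$ tend to zero. Since $\hat r\ge r$, inequality \eqref{density} follows from \eqref{mono}.

Finally, let $k=2$ and $x_j\to x_0$. Suppose first that $x_0\in K$, and let $Q^j_x$ be the selection for the centre $x_j$. These polynomials are uniformly bounded in $\mathcal E$. For fixed $x\neq x_0$, each of their limit points $Q$ lies in $\mathcal P(r^2)=\{a^2r^2:|a|\le1\}$ and satisfies $Q(x)\ge r(x)^2$. Hence $Q^j_x\to r^2$. Whenever $\mu(\partial B_\rho)=0$, dominated convergence gives
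\[
\widetilde\theta(x_j)\le G_{x_j}(\rho)\to G_{x_0}(\rho).
\]
If $x_0\notin K$, the same holds for small $\rho$, since then $\hat g$ and $b$ vanish. Letting $\rho\downarrow0$ proves upper semicontinuity.
\end{proof}

\section{Applications}\label{applications}
In this section $k=2$. Let $F:M\to\R^n$ be a smooth immersion of a compact surface with non-empty boundary, and let $K\supset F(\partial M)$ be closed. We put
\[
\mathcal W_K(F):=\frac14\int_M|\vec H|^2+\int_{\partial M}\overline\kappa_K .
\]

\begin{theorem}[Li--Yau inequality]\label{LiYau}
For every $2$-varifold as in Section \ref{setting} and every $x_0\in\R^n$,
\[
2\pi\,\widetilde\theta(x_0)\le\frac14\int|\vec H|^2\,d\mu+\int\kappa\,d\sigma .
\]
In particular, every immersion $F$ as above satisfies
\begin{equation}\label{LYF}
2\pi\,\#F^{-1}(x_0)\le\mathcal W_K(F),
\end{equation}
and $F$ is an embedding if $\mathcal W_K(F)<4\pi$.
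\end{theorem}

\begin{proof}
Combine \eqref{density} with Remark \ref{immersions}. If $\overline\kappa_K$ is not integrable, then $\mathcal W_K(F)=\infty$ and \eqref{LYF} is trivial.
\end{proof}

\begin{rmk}
Unions of equatorial disks in a ball give equality in \eqref{LYF} for every multiplicity.

The ball curvature cannot be replaced by the geodesic curvature of the boundary, or by the largest principal curvature of the support surface at the given point. Take a smooth convex body in $\R^3$ whose boundary contains $D\times\{0\}$ and $D\times\{\varepsilon\}$, where $D\subset\R^2$ is the disk of radius $2$ about the origin. The cylinder $\mathbb S^1\times[0,\varepsilon]$ is a free boundary surface with $\frac14\int|\vec H|^2=\pi\varepsilon/2$, and both curvatures vanish along its boundary.
\end{rmk}

At points away from $K$ there is rigidity for every multiplicity.

\begin{prop}\label{equality}
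Let $M$ be connected. Suppose that $\mathcal W_K(F)=2\pi$, or that equality holds in \eqref{LYF} at some $x_0\in F(M)\setminus K$. Then $F$ is an embedding onto a spherical cap or a flat round disk.
\end{prop}

\begin{proof}
If $\mathcal W_K(F)=2\pi$, then $\widetilde\theta\le1$, so no interior point of $M$ is mapped to $K$. It therefore suffices to treat the second case. We regard functions on $\R^n$ as functions on $M$, and use $\sigma$, $\eta$, $\kappa$ from Remark \ref{immersions}.

For $f\in C^1(M)$ equal to a constant $f_0$ near $\partial M$, put
\[
L(f):=f_0\int\frac{Y\cdot\eta}{r^2}\,d\sigma+\int_M\Big(\frac18f|\vec H|^2-\nabla f\cdot\nabla\log\hat r\Big).
\]
We claim that $L(f)\ge0$ if $f\ge0$. The function $\hat r$ is positive and Lipschitz. Since $Q_x$ touches $\hat r^2$ from below at $x$, we have $\nabla\log\hat r=Y^\top/\hat r^2$ a.e. on $M$. Repeat the proof of Lemma \ref{maximum} with $\psi(t)=1/t$ on the range of $\hat r^2$, applying the divergence theorem on $M$ to $fX$. This gives $L(f)\ge2\int_Mf\,|\frac14\vec H+Y^\perp/\hat r^2|^2$, which proves the claim.

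Let $\tau\downarrow0$ and $\rho\to\infty$ in \eqref{simon}, and add $L(1)$. By \eqref{bdry},
\[
2\pi\,\#F^{-1}(x_0)+2\int_M\Big|\frac{\vec H}4+\frac{(x-x_0)^\perp}{r^2}\Big|^2+L(1)\le\mathcal W_K(F).
\]
Thus $\vec H/4=-(x-x_0)^\perp/r^2$ and $L(1)=0$. If $0\le f\le1$ has compact support in the interior of $M$, then $L(f)$ and $L(1-f)$ are non-negative and have sum zero. Hence $L(f)=0$, that is, $\Delta\log\hat r=-|\vec H|^2/8$ weakly.

Let $Q=Q_{x_0}$, so that $Q(x_0)=\hat r(x_0)^2>0$. Where $Q>0$, the function $h=\log\hat r-\frac12\log Q$ is non-negative and satisfies
\[
\Delta h=-2\,\Big|\frac{\vec H}4+\frac{(DQ)^\perp}{2Q}\Big|^2\le0 .
\]
It vanishes on $F^{-1}(x_0)$, which lies in the interior of $M$. By the strong maximum principle, the closed set $\{Q=\hat r^2\}$ is open in the interior of $M$. So $Q=\hat r^2$ on $M$, and
\[
\frac{(DQ)^\perp}{2Q}=-\frac{\vec H}4=\frac{(x-x_0)^\perp}{r^2}.
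\]
Consequently the gradient of $r^2/Q$ is tangent to $M$. By \eqref{rhatprop}, $r^2/Q\le1$ on $M$, with equality on $\partial M$.

There is a M\"obius transformation $T$ with $|T|^2=r^2/Q$. It is a similarity if $Q$ is constant, and otherwise an inversion about the zero of $Q$ followed by a similarity. The immersion $T\circ F$ maps $M$ into the closed unit ball and $\partial M$ into the unit sphere, and its position vector is everywhere tangent.

Near each of the finitely many preimages of $0$ its image is a smooth cone, hence a piece of a plane. The negative position vector generates a flow on $M$ that covers the dilations $x\mapsto e^{-t}x$. For large $t$ this flow embeds the connected surface $M$ into one of those planar pieces. Thus $T\circ F$ is an embedding onto an equatorial unit disk, and the assertion follows.
\end{proof}

\section{Geometric inequalities for free boundary minimal submanifolds}\label{minimal}
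We return to arbitrary $k\ge2$. Let $\Omega\subset\R^n$ be an open set with non-empty $C^1$ boundary $S$ and outward unit normal $\gamma$, and suppose that
\begin{equation}\label{rolling}
B_1\big(z-\gamma(z)\big)\subset\Omega\qquad\text{for all }z\in S.
\end{equation}
We assume neither boundedness nor convexity. By Blaschke's rolling theorem, a $C^2$ convex body satisfies \eqref{rolling} exactly when its principal curvatures are at most $1$.

\begin{theorem}\label{thm:minimal}
Assume \eqref{rolling}. Let $\mu$ satisfy \eqref{firstvar} with $\vec H=0$, $\spt\sigma\subset S$ and $\eta=\gamma$, and take $K=S$. Then the density exists at every $x_0\in\R^n$, and
\begin{equation}\label{main5}
k\,\mu(\R^n)\ge\sigma(\R^n)\ge k\omega_k\,\widetilde\theta(x_0).
\end{equation}
In particular $\mu(\R^n)\ge\omega_k$ and $\sigma(\R^n)\ge k\omega_k$. Equality holds in either of these two bounds if and only if $\mu$ is a flat unit $k$-disk of multiplicity one.
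\end{theorem}

Write $c(z)=z-\eta(z)$. Condition \eqref{twopoint} with $\kappa=1$ says that $|y-c(z)|\ge1$ for all $y\in K$, so it follows from \eqref{rolling}. In view of \eqref{density}, the main task is to bound $\int|z-x_0|^{2-k}d\sigma$. This is done by a second monotonicity formula.

\begin{lemma}\label{potential}
In the setting of Section \ref{setting}, let $\vec H=0$ and $\kappa=1$. Let $p\in\R^n$ satisfy $|p-c(z)|\ge1$ for $\sigma$-a.e. $z$. Then
\[
J(t):=\int\big(t|z-p|^2+(1-t)^2\big)^{1-k/2}\,d\sigma(z)
\]
is non-increasing on $[0,1)$, and $J(t)\le\sigma(\R^n)$ for all $t\in[0,1]$.
\end{lemma}

If $z$ and $p$ lie on the unit sphere, the integrand is $|tz-p|^{2-k}$. This is the family of kernels from which Brendle's vector field \cite{Br12} is built.

\begin{proof}
Fix $t\in(0,1)$, and put $s=(1-t)^2/t$ and $w(x)=|x-p|^2+s$. Let $u$ be the maximum of $\mathcal P(w)$. Then $u\ge s$, because $\mathcal P(w)$ contains the constant $s$.

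For $\sigma$-a.e. $z$ we construct a maximizer at $z$. Write $c=c(z)$ and $\ell=|p-c|\ge1$. The equation $(1-\lambda)(\ell^2+s+\lambda)=\ell^2$ has a root $\lambda\in(0,1)$, given by
\[
2\lambda=N-(\ell^2+s-1),\qquad N:=\sqrt{(\ell^2+s-1)^2+4s}\ \ge\ \sqrt{s^2+4s}=\frac1t-t .
\]
For this $\lambda$,
\[
Q_z(x):=w(x)-\lambda\big(|x-c|^2-1\big)=(1-\lambda)\Big|x-c-\frac{p-c}{1-\lambda}\Big|^2 .
\]
Hence $Q_z\in\mathcal P(w)$ and $Q_z(z)=w(z)=u(z)$. We use these maximizers in our selection. Since $2(z-p)\cdot\eta(z)=|z-p|^2+1-\ell^2$,
\[
2Y(z)\cdot\eta(z)=2(z-p)\cdot\eta(z)-2\lambda=w(z)-N\le w(z)-\frac1t+t=|z-p|^2-2(1-t).
\]

Apply Lemma \ref{maximum} with $\psi(u)=u^{-k/2}$ for $u\ge s$. By \eqref{null},
\[
0\le2k\int\frac{|Y^\perp|^2}{u^{k/2+1}}\,d\mu\le\int w^{-k/2}\big(|z-p|^2-2(1-t)\big)\,d\sigma(z).
\]
The last integral, multiplied by $(1-k/2)t^{-k/2}$, is $J'(t)$. Thus $J'\le0$ on $(0,1)$. Since $J(0)=\sigma(\R^n)$, the bound follows for $t<1$, and for $t=1$ by Fatou's lemma.
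\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
Consider the compact family $\mathcal Q=\{-|x-c(z)|^2:z\in\spt\sigma\}$. It is non-empty, since \eqref{firstvar} with $X=x$ shows that $\sigma\ne0$. At $z\in\spt\sigma$ the polynomial $-|x-c(z)|^2$ is a maximizer. With this choice $A=-1$ everywhere and $Y=-\eta$ on $\spt\sigma$. Lemma \ref{maximum} with $\psi=1$ gives $-k\mu(\R^n)\le-\sigma(\R^n)$, which is the first inequality in \eqref{main5}.

Next we show that
\begin{equation}\label{riesz}
\int|z-x_0|^{2-k}\,d\sigma(z)\le\sigma(\R^n)\qquad\text{for every }x_0\in\R^n .
\end{equation}
By \eqref{rolling}, Lemma \ref{potential} applies to every $p\notin\Omega$. If $x_0\notin\Omega$, take $p=x_0$ and $t=1$. If $x_0\in\Omega$, let $d=\dist(x_0,S)$. For $d\ge1$ the claim is obvious. For $d<1$ let $p\in S$ be a nearest point to $x_0$, so that $x_0=p-d\gamma(p)$. Condition \eqref{rolling} at $p$ gives, for all $z\in S$,
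\[
|z-x_0|^2=|z-p|^2-2d\,(p-z)\cdot\gamma(p)+d^2\ge(1-d)|z-p|^2+d^2 .
\]
Now \eqref{riesz} follows from Lemma \ref{potential} with $t=1-d$.

In particular \eqref{integrable} holds at every point. By Theorem \ref{thm:density} the density exists, and
\begin{equation}\label{excess}
k\omega_k\,\widetilde\theta(x_0)+k\int\frac{|(x-x_0)^\perp|^2}{|x-x_0|^{k+2}}\,d\mu\le\sigma(\R^n).
\end{equation}
This proves \eqref{main5}. The two lower bounds follow because $\widetilde\theta\ge1$ holds $\mu$-a.e.

If either lower bound is an equality, then $\sigma(\R^n)=k\omega_k$. By \eqref{excess}, $\mu$ has multiplicity one, and $x-x_0\in T_x\mu$ for $\mu\times\mu$-a.e. $(x,x_0)$. By Fubini's theorem, $\mu=\mathcal H^k\llcorner U$ for a subset $U$ of an affine $k$-plane $P$. Equation \eqref{firstvar} says that $U$ has finite perimeter in $P$, with perimeter measure $\sigma$ and outward normal $\gamma$.

Choose a point $z$ of the reduced boundary at which the outward normal is $\gamma(z)$. The unit disk $P\cap B_1(c(z))$ does not meet $\spt\sigma$, so the characteristic function of $U$ is a.e. constant on it. Blowing up at $z$ shows that the constant is $1$. By the isoperimetric inequality in $P$ we have $\mathcal H^k(U)\le\omega_k$, so $U$ is this disk up to a null set. The converse is clear.
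\end{proof}

\begin{cor}
In a domain satisfying \eqref{rolling}, a compact immersed $k$-dimensional free boundary minimal submanifold is embedded if its area is less than $2\omega_k$, or if the area of its boundary is less than $2k\omega_k$.
\end{cor}

\begin{rmk}
Unions of equatorial disks show that \eqref{main5} and the corollary are sharp. Without convexity, \eqref{rolling} cannot be replaced by a bound on the principal curvatures. Indeed, the shell $\{1<|x|<1+\varepsilon\}$ contains flat free boundary annuli whose area tends to zero with $\varepsilon$.
\end{rmk}

\begin{rmk}
Suppose only that $\vec H=0$ and that \eqref{twopoint} holds with $\kappa=1$ for some closed set $K\supset\spt\sigma$. The proof still gives \eqref{main5} for all $x_0\in K$; in its first step one takes the closure of the family $\mathcal Q$. Thus a smooth compact minimal submanifold with $\overline\kappa_{\partial\Sigma}\le1$ has area at least $\omega_k$, with no reference to a support surface. For $k=2$, Theorem \ref{LiYau} also covers the points $x_0\notin K$. For $k\ge3$ our argument at such points uses the interior ball at the nearest point of $S$, and we do not know whether this can be avoided.
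\end{rmk}

\begin{thebibliography}{99}
\bibitem{And} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. 16 (2012), 1413--1418.
\bibitem{Bra} K. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.
\bibitem{Br12} S. Brendle, \emph{A sharp bound for the area of minimal surfaces in the unit ball}, Geom. Funct. Anal. 22 (2012), 621--626.
\bibitem{Br21} S. Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021), 595--603.
\bibitem{DM} L. De Masi, \emph{Rectifiability of the free boundary for varifolds}, arXiv:2010.08723.
\bibitem{FS} A. Fraser and R. Schoen, \emph{The first Steklov eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. 226 (2011), 4011--4030.
\bibitem{GJ} M. Gr\"uter and J. Jost, \emph{Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 129--169.
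\bibitem{GLZ} Q. Guang, M. Li and X. Zhou, \emph{Curvature estimates for stable free boundary minimal hypersurfaces}, arXiv:1611.02605.
\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.
\bibitem{NP} M. Novaga and M. Pozzetta, \emph{Connected surfaces with boundary minimizing the Willmore energy}, arXiv:1910.00873.
\bibitem{RV} A. Ros and E. Vergasta, \emph{Stability for hypersurfaces of constant mean curvature with free boundary}, Geom. Dedicata 56 (1995), 19--33.
\bibitem{Sch} M. Schlierf, \emph{Global existence for the Willmore flow with boundary via Simon's Li-Yau inequality}, arXiv:2402.07755.
\bibitem{Sim} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993), 281--326.
\bibitem{Vol} A. Volkmann, \emph{A monotonicity formula for free boundary surfaces with respect to the unit ball}, Comm. Anal. Geom. 24 (2016), 195--221; arXiv:1402.4784.
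\bibitem{WXZ} G. Wang, C. Xia and X. Zhang, \emph{Monotonicity formulas for capillary surfaces}, arXiv:2409.03314.
\bibitem{Zhu} J. J. Zhu, \emph{Widths of balls and free boundary minimal submanifolds}, arXiv:2203.10031.
\end{thebibliography}

\end{document}
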